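\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\mathbb H}}

\title[Weyl's law for the logarithmic Laplacian]
{A direct proof of Weyl's law for the logarithmic Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Weyl asymptotics, due to Laptev and Weth, for the
Dirichlet eigenvalues of $\frac12\log(-\Delta)$ in an arbitrary open set of
finite measure. The counting function is the integral of a bounded density whose
pointwise limit can be computed directly, so that neither coherent states nor a
Tauberian argument are needed. We also shorten the proof of their lower trace
bound for Lipschitz sets and correct a constant in it.
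\end{abstract}

\maketitle

\parindent=0pt
\parskip=5pt

\section{Introduction}

This note is concerned with the distribution of the large eigenvalues of the
logarithmic Laplacian $\log(-\Delta)$, the Fourier multiplier with symbol
$2\log|\xi|$. Its Dirichlet problem was introduced by Chen and Weth \cite{CW} in
connection with the behaviour of $(-\Delta)^s$ for small $s$. The Weyl law was
found by Laptev and Weth \cite{LW}, and further bounds for sums of eigenvalues
were given by Chen and V\'eron \cite{CV}.

We keep the setting of \cite{LW}. Throughout, $\Omega\subset\R^d$, $d\ge1$, is a
nonempty open set of finite measure, and functions on $\Omega$ are extended by
zero. We write $(u,v)=\int u\overline v\,dx$ and $\|u\|$ for the scalar product
and norm of $L^2(\R^d)$, $\widehat u(\xi)=\int e^{-ix\xi}u(x)\,dx$ for the Fourier
transform, and $B_d$ for the unit ball. Put
$$
(u,v)_{log}=\frac1{(2\pi)^d}\int_{\R^d}\log|\xi|\;\widehat u\,
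\overline{\widehat v}\,d\xi,
\qquad
\|u\|_*^2=\int_{\R^d}\log(e+|\xi|)\,|\widehat u|^2\,d\xi,
$$
and let $\cH(\Omega)$ be the $\|\cdot\|_*$-closure of $C_c^\infty(\Omega)$. The
form $(\cdot,\cdot)_{log}$ on $\cH(\Omega)$ generates the Dirichlet realization
$\mathcal H$ of $\frac12\log(-\Delta)$. It has eigenvalues
$\lambda_1\le\lambda_2\le\dots\to\infty$ and an orthonormal basis $\{\varphi_k\}$
of eigenfunctions in $L^2(\Omega)$, so that
\begin{equation}\label{weak}
(u,\varphi_k)_{log}=\lambda_k\,(u,\varphi_k)\qquad\text{for all }u\in\cH(\Omega).
\end{equation}
With the notation
$$
N(\lambda)=\#\{k:\lambda_k<\lambda\},\qquad
S(\lambda)=\sum_k(\lambda-\lambda_k)_+,\qquad
W=\frac{|\Omega|\,|B_d|}{(2\pi)^d},
$$
the main result of \cite{LW} (Theorem 6.1 and Corollary 6.2 there) reads
\begin{equation}\label{weyl}
\lim_{\lambda\to\infty}e^{-d\lambda}N(\lambda)=W,\qquad
\lim_{\lambda\to\infty}e^{-d\lambda}S(\lambda)=\frac Wd .
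\end{equation}
It shows that the bound $S(\lambda)\le We^{d\lambda}/d$ of \cite[Theorem 3.1]{LW}
is sharp.

The proof in \cite{LW} follows Geisinger's short proof of Weyl's law for
fractional operators \cite{G}. One bounds $S$ from above, finds a matching lower
bound by means of coherent states and Jensen's inequality, and recovers $N$ from
$S$ by a Tauberian argument. Kr\"oger's averaging method \cite{K}, see also
\cite{HPS} and \cite{CV}, offers an alternative for the second step, but it again
concerns sums of eigenvalues and leaves the third step in place. We dispense with
both steps. Instead we show that the function
\begin{equation}\label{rho}
\rho_\lambda(z)=\sum_{\lambda_k<\lambda}|\widehat{\varphi_k}(e^\lambda z)|^2,
\qquad z\in\R^d,
\end{equation}
whose integral is $(2\pi)^de^{-d\lambda}N(\lambda)$, tends to $|\Omega|$ inside
the unit ball and to $0$ outside. The only tools are the identities of Plancherel
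and Parseval, Bessel's inequality and dominated convergence. No result of
\cite{LW} is used.

In Section \ref{sec:prel} we check that the spectrum is discrete, by the usual
Fourier proof of Rellich's lemma (compare Pego \cite{P}). This avoids the singular
integral representation and the nonlocal embedding theorems quoted in \cite{LW}.

In Section \ref{sec:upper} we repeat the argument of Berezin \cite{B} and Li and
Yau \cite{LY}, which was extended to general symbols in \cite{L}. The function
\eqref{rho} is, up to scaling, the one used in \cite{LY}. We keep a term that is
usually discarded, since it controls $\rho_\lambda$ at infinity.

Section \ref{sec:weyl} contains the proof of \eqref{weyl}. It uses the cut-off
plane waves of \cite{K} and \cite{CV}, but as approximate eigenfunctions rather
than as trial functions. The passage to spectral projections is an elementary case
of a standard argument on strong resolvent convergence \cite[Section VIII.7]{RS},
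and counting dimensions by projecting exponentials is familiar from proofs of
Landau's density theorem such as \cite{NO}. We have not found the resulting proof
of Weyl's law in the literature.

The last two sections are not needed for \eqref{weyl}. In Section \ref{sec:lower}
we apply Kr\"oger's method to the remaining trace inequality of \cite{LW}, a lower
bound for Lipschitz sets, and in the Appendix we show that one constant in that
bound has to be changed. We do not discuss the estimates of \cite{LW} for the
first eigenvalue.

\section{Preliminaries}\label{sec:prel}

For $\xi\in\R^d$ let $e_\xi(x)=1_\Omega(x)e^{ix\xi}$. Then
\begin{equation}\label{exi}
\|e_\xi\|^2=|\Omega|\qquad\text{and}\qquad
\widehat u(\xi)=(u,e_\xi)\quad\text{for }u\in L^2(\Omega).
\end{equation}
The existence of $\lambda_k$ and $\varphi_k$ is ensured by the following lemma.

\begin{lem}
The form $(\cdot,\cdot)_{log}$ is closed and bounded below on $\cH(\Omega)$, and
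$\cH(\Omega)$ is compactly embedded in $L^2(\Omega)$.
\end{lem}

\begin{proof}
By \eqref{exi} we have $|\widehat u|^2\le|\Omega|\,\|u\|^2$. The function
$\log(e+|\xi|)-\log|\xi|$ is integrable on $B_d$ and bounded outside $B_d$. Hence
$(u,u)_{log}$ converges absolutely and differs from the closed form
$(2\pi)^{-d}\|u\|_*^2$ by at most $C\|u\|^2$, which gives the first claim. If
$u_n\rightharpoonup0$ in $\cH(\Omega)$, then $\widehat{u_n}\to0$ pointwise and
boundedly by \eqref{exi}, and so in $L^2$ on every ball. Since
$\int_{|\xi|>M}|\widehat{u_n}|^2d\xi\le\|u_n\|_*^2/\log M$ for $M>1$, it follows
that $\|u_n\|\to0$.
\end{proof}

\section{An upper trace bound with a tail term}\label{sec:upper}

By \eqref{exi}, Bessel's inequality and Plancherel's identity,
\begin{equation}\label{mass}
0\le\rho_\lambda\le|\Omega|\qquad\text{and}\qquad
\int_{\R^d}\rho_\lambda\,dz=(2\pi)^de^{-d\lambda}N(\lambda).
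\end{equation}

\begin{thm}\label{thm:upper}
For every $\lambda\in\R$,
\begin{equation}\label{upper}
(2\pi)^de^{-d\lambda}S(\lambda)+\int_{|z|>1}\rho_\lambda(z)\log|z|\,dz
\le\frac{|\Omega|\,|B_d|}{d}.
\end{equation}
In particular, $S(\lambda)\le We^{d\lambda}/d$.
\end{thm}

\begin{proof}
Taking $u=\varphi_k$ in \eqref{weak} gives
$(2\pi)^d(\lambda-\lambda_k)=\int(\lambda-\log|\xi|)|\widehat{\varphi_k}|^2d\xi$.
We sum over $\lambda_k<\lambda$ and substitute $\xi=e^\lambda z$ to get
$$
(2\pi)^de^{-d\lambda}S(\lambda)=\int_{\R^d}\rho_\lambda(z)\log\frac1{|z|}\,dz .
$$
So the left side of \eqref{upper} equals
$\int_{B_d}\rho_\lambda\log\frac1{|z|}\,dz$. Now use $\rho_\lambda\le|\Omega|$ and
$\int_{B_d}\log\frac1{|z|}\,dz=|B_d|/d$.
\end{proof}

\section{Weyl asymptotics}\label{sec:weyl}

\begin{thm}\label{thm:weyl}
Let $\Omega\subset\R^d$ be an open set of finite measure. As $\lambda\to\infty$,
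we have $\rho_\lambda\to|\Omega|\,1_{B_d}$ almost everywhere and in $L^1(\R^d)$,
and both formulae \eqref{weyl} hold.
\end{thm}

The proof rests on the fact that a cut-off plane wave of large frequency $\xi$ is
made up mostly of eigenfunctions with $\lambda_k$ close to $\log|\xi|$.

\begin{lem}\label{lem:wave}
For every $g\in C_c^\infty(\Omega)$ there is a constant $C_g$ such that
$$
\sum_k\bigl(\lambda_k-\log|\xi|\bigr)^2\,|(ge_\xi,\varphi_k)|^2\le\frac{C_g}{|\xi|}
\qquad\text{for all }\xi\ne0 .
$$
\end{lem}

\begin{proof}
The function $ge_\xi\in C_c^\infty(\Omega)$ has Fourier transform
$\widehat g(\cdot-\xi)$. Define $v\in L^2(\R^d)$ by
$\widehat v(\eta)=(\log|\eta|-\log|\xi|)\,\widehat g(\eta-\xi)$. Then \eqref{weak}
says that
$$
(\lambda_k-\log|\xi|)\,(ge_\xi,\varphi_k)=(v,\varphi_k),
$$
so by Bessel's inequality the sum is at most $\|v\|^2$. As $\widehat g$ is a
Schwartz function, $|\widehat g(\eta)|^2\le c_g|\eta|^{-d-1}$. With
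$\omega=\xi/|\xi|$ and $\eta=|\xi|y$ we obtain
$$
(2\pi)^d\|v\|^2=\int_{\R^d}\log^2\frac{|\xi+\eta|}{|\xi|}\,
|\widehat g(\eta)|^2\,d\eta
\le\frac{c_g}{|\xi|}\int_{\R^d}\frac{\log^2|\omega+y|}{|y|^{d+1}}\,dy .
$$
By rotation invariance the last integral does not depend on $\omega$. It is
finite, since the integrand is $O(|y|^{1-d})$ at $0$, has a logarithmic
singularity at $-\omega$, and is $O(|y|^{-d-1/2})$ at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Fix $z$ with $|z|\ne0,1$ and put $\xi=e^\lambda z$. Let $P$ be the orthogonal
projection onto the closed span of the $\varphi_k$ with
$$
\lambda_k\ge\lambda\quad\text{if }|z|<1,\qquad\qquad
\lambda_k<\lambda\quad\text{if }|z|>1 .
$$
By \eqref{exi} and Parseval's identity we have, in both cases,
$$
\bigl|\rho_\lambda(z)-|\Omega|\,1_{B_d}(z)\bigr|=\|Pe_\xi\|^2 .
$$
The number $\lambda$ lies between $\log|\xi|=\lambda+\log|z|$ and each of the
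selected eigenvalues, so these satisfy
$\bigl|\lambda_k-\log|\xi|\bigr|\ge\bigl|\log|z|\bigr|$. For any
$g\in C_c^\infty(\Omega)$, Lemma \ref{lem:wave} therefore gives
$$
\|Pe_\xi\|\le\|e_\xi-ge_\xi\|+\|P(ge_\xi)\|
\le\|1_\Omega-g\|+\Bigl(\frac{C_g}{e^\lambda|z|\log^2|z|}\Bigr)^{1/2}.
$$
The last term tends to $0$ as $\lambda\to\infty$, and $\|1_\Omega-g\|$ can be made
arbitrarily small because $C_c^\infty(\Omega)$ is dense in $L^2(\Omega)$. Hence
$\rho_\lambda(z)\to|\Omega|\,1_{B_d}(z)$.

Since $0\le\rho_\lambda\le|\Omega|$, the convergence holds in $L^1$ on each ball
$\{|z|\le M\}$, $M>1$. On the complement, \eqref{upper} yields
$$
\int_{|z|>M}\rho_\lambda\,dz\le\frac{|\Omega|\,|B_d|}{d\log M}
\qquad\text{for all }\lambda .
$$
So the convergence holds in $L^1(\R^d)$, and \eqref{mass} gives
$e^{-d\lambda}N(\lambda)\to W$. As $S(\lambda)=\int_{\lambda_1}^\lambda N(t)\,dt$,
the second formula in \eqref{weyl} follows by integration.
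\end{proof}

\section{An explicit lower trace bound}\label{sec:lower}

In this section and the next, $d\ge2$ and $\Omega$ is bounded with Lipschitz
boundary. We introduce a probability measure $\nu$ and, for $0\le\tau<1$, the
constant used in \cite{LW}:
$$
d\nu(\eta)=\frac{|\widehat{1_\Omega}(\eta)|^2}{(2\pi)^d|\Omega|}\,d\eta,\qquad
C_{\Omega,\tau}=\int_{\R^d}(1+|\eta|)^\tau\log(1+|\eta|)\,d\nu(\eta).
$$

\begin{thm}\label{thm:lower}
Let $\tau\in(0,1)$. Then $C_{\Omega,\tau}<\infty$, and for all $\lambda\ge0$,
\begin{equation}\label{lower}
S(\lambda)\ge\frac Wd\Bigl[e^{d\lambda}
-\frac{d^2}{d-1}\,C_{\Omega,\tau}\,e^{(d-\tau)\lambda}\Bigr].
\end{equation}
\end{thm}

\begin{rem}
The bound stated in \cite[Theorem 7.1]{LW}, for $\lambda\ge2C_{\Omega,\tau}$, is
\begin{equation}\label{LWlower}
S(\lambda)\ge\frac Wd\Bigl[e^{d\lambda}-a_\tau C_{\Omega,\tau}e^{(d-\tau)\lambda}
-4d\tau\,C_{\Omega,\tau}^2e^{(d-2\tau)\lambda}-(d\lambda+1)\Bigr]
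\end{equation}
with $a_\tau=d-\frac1{d-\tau}$. A factor $d^2$ and a sign are lost in the last
display of its proof, which in fact gives $a_\tau=d+\frac{d^2}{d-\tau}$. This
value exceeds $2d\ge\frac{d^2}{d-1}$, so \eqref{lower} implies the corrected
inequality. Applied with a larger $\tau$, it also implies the stated one for all
sufficiently large $\lambda$. In the full range the stated one is false, see Lemma
\ref{lem:counter}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Choose $g_j\in C_c^\infty(\Omega)$ with $0\le g_j\le1$ and $|\nabla g_j|\le C2^j$,
equal to $1$ at the points of $\Omega$ at distance at least $2^{-j}$ from
$\partial\Omega$. The remaining layer has measure $O(2^{-j})$. Thus
$h_j=g_{j+1}-g_j$ satisfies $\|h_j\|^2\le C2^{-j}$ and $\|h_j\|_{H^1}^2\le C2^j$,
and H\"older's inequality gives $\|h_j\|^2_{H^s}\le C2^{(2s-1)j}$. Hence
$g_j\to1_\Omega$ and $g_je_\xi\to e_\xi$ in $H^s(\R^d)$ for $0<s<\frac12$. This
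shows that $C_{\Omega,\tau}<\infty$ and $e_\xi\in\cH(\Omega)$.

Let $\xi=e^\lambda z$ with $0<|z|<1$. Expanding $e_\xi$ in eigenfunctions, we find
$$
\sum_k(\lambda-\lambda_k)_+|\widehat{\varphi_k}(\xi)|^2
\ge\lambda|\Omega|-(e_\xi,e_\xi)_{log}
=-|\Omega|\int_{\R^d}\log|z+e^{-\lambda}\eta|\,d\nu(\eta).
$$
By the triangle inequality and Bernoulli's inequality,
$\log|z+y|\le\log|z|+|z|^{-1}\log(1+|y|)$. We integrate over $z\in B_d$, using
Plancherel's identity on the left and $\int_{B_d}|z|^{-1}dz=\frac d{d-1}|B_d|$ on
the right:
$$
(2\pi)^de^{-d\lambda}S(\lambda)\ge\frac{|\Omega|\,|B_d|}{d}
\Bigl[1-\frac{d^2}{d-1}\int_{\R^d}\log(1+e^{-\lambda}|\eta|)\,d\nu(\eta)\Bigr].
$$
Finally, for $r,\lambda\ge0$ the inequality $r\le(1+r)\log(1+r)$ gives
$$
\log(1+e^{-\lambda}r)\le\min\{1,e^{-\lambda}(1+r)\}\log(1+r)
\le e^{-\tau\lambda}(1+r)^\tau\log(1+r),
$$
an estimate which also appears in \cite[Lemma 7.2]{LW}. This proves \eqref{lower}.
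\end{proof}

\section{Appendix: Note on the constant $a_\tau$}

\begin{lem}\label{lem:counter}
For each $d\ge2$, inequality \eqref{LWlower} with $a_\tau=d-\frac1{d-\tau}$ fails
for some bounded Lipschitz set $\Omega$, some $\tau\in(0,1)$ and some
$\lambda\ge2C_{\Omega,\tau}$.
\end{lem}

\begin{proof}
Otherwise, letting $\tau\to0$, we would have for all such $\Omega$
\begin{equation}\label{tau0}
\frac dW\,e^{-d\lambda}S(\lambda)\ge1-\Bigl(d-\frac1d\Bigr)C_{\Omega,0}
-(d\lambda+1)e^{-d\lambda}\qquad\text{if }\lambda>2C_{\Omega,0}.
\end{equation}
Fix $c>0$ and $\lambda>2c$. For a large integer $n$ put $\varepsilon=c/\log n$.
Divide $Q=(0,n)^d$ into cubes of side $1/n$, and remove from each the closed
concentric cube of relative volume $\varepsilon$. Let $K$ be the removed set and
$\Omega=Q\setminus K$.

We first estimate $C_{\Omega,0}$. If $E$ is a finite disjoint union of cubes of
side $\ell$, then $\|1_E(\cdot+h)-1_E\|^2\le C|E|\,|h|/\ell$. Averaging over
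$|h|<1/r$ and using Plancherel's identity, we get
$$
\frac1{(2\pi)^d}\int_{|\eta|>r}|\widehat{1_E}|^2\,d\eta\le|E|\min\{1,A/r\},
\qquad A=C_d/\ell .
$$
Integration against $dr/(1+r)$ over $(0,\infty)$ gives
$$
\frac1{(2\pi)^d}\int_{\R^d}\log(1+|\eta|)\,|\widehat{1_E}|^2\,d\eta
\le|E|\bigl(\log(1+A)+A\log(1+1/A)\bigr).
$$
For $E=Q$ the right side is $o(n^d)$. For $E=K$ we have $|E|=\varepsilon n^d$ and
$\ell=\varepsilon^{1/d}/n$, so it is $(c+o(1))n^d$. Since $1_\Omega=1_Q-1_K$, the
triangle inequality yields $C_{\Omega,0}\le c+o(1)$ as $n\to\infty$.

Next we estimate $S(\lambda)$. Let $\chi$ be the $n^{-1}\mathbb Z^d$-periodic
function equal to $1_\Omega$ on $Q$, and define $f$ by
$\widehat f=1_{\{|\xi|\le n\}}\widehat{\varphi_k}$. The Fourier transform of
$|f|^2$ vanishes on $2\pi n\mathbb Z^d\setminus\{0\}$, so the periodization of
$|f|^2$ is constant and $\|\chi f\|^2=(1-\varepsilon)\|f\|^2$. From
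$\|f\|^2=(\varphi_k,\chi f)\le\|\chi f\|$ we infer $\|f\|^2\le1-\varepsilon$. The
probability measure $d\mu_k=(2\pi)^{-d}|\widehat{\varphi_k}|^2d\xi$ thus has mass
at least $\varepsilon$ in $\{|\xi|>n\}$. With $t=(\lambda-c)/(1-\varepsilon)$,
which is less than $\log n$ for large $n$, it follows that
$$
\lambda-\lambda_k=\varepsilon(\log n-t)+\int(t-\log|\xi|)\,d\mu_k
\le\int(t-\log|\xi|)_+\,d\mu_k .
$$
Since $\sum_k|\widehat{\varphi_k}|^2=|\Omega|$, summation gives
$S(\lambda)\le We^{dt}/d$.

We insert both estimates in \eqref{tau0}, let $n\to\infty$ and then
$\lambda\to\infty$. The result is $e^{-dc}\ge1-dc+c/d$, which is false for
$0<c<2/d^3$.
\end{proof}

\end{document}
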